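\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\bm{\epsilon}}
\newcommand{\sig}{\bm{\sigma}}
\begin{document}

\title{Positivity bound on the $\psi(2S)$ polarization and on the third
color-octet matrix element in nonrelativistic-QCD factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits to $\psi(2S)$ hadroproduction fix two combinations of the three
color-octet (CO) long-distance matrix elements (LDMEs). The third depends on a
perturbatively unstable cancellation between the ${}^3S_1^{[8]}$ and
${}^3P_J^{[8]}$ channels. We constrain it without computing this cancellation.
Assuming that gluons with energy above $E_0$ in the $c\bar c$ rest frame are
perturbative, and that the rest of the cross section is a probability, we
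derive an optimal lower bound on $\lambda_\theta$ at leading power in $p_T$
and lowest order in the hard emission. It depends on neither the
${}^3S_1^{[8]}$ LDME, $\alpha_s$, nor the NRQCD renormalization scale. For
$E_0=0.75$~GeV, it reads $\lambda_\theta\ge0.53$ if the ${}^1S_0^{[8]}$ LDME
vanishes, and $\lambda_\theta\ge0.43$ for the global fit of Butenschoen and
Kniehl. The 13~TeV CMS data then imply
$\av{{\cal O}^{\psi(2S)}({}^3P_0^{[8]})}\le0.0051$~GeV$^5$, or
$0.0077$~GeV$^5$ with a more cautious treatment of power corrections, against
the fitted $(0.00865\pm0.00055)$~GeV$^5$. The limit weakens quickly with
increasing $E_0$.
\end{abstract}

\maketitle

\section{Introduction}

Nonrelativistic-QCD (NRQCD) factorization \cite{BBL} writes a quarkonium cross
section as a sum of perturbative coefficients times long-distance matrix
elements (LDMEs). The $\psi(2S)$ meson, which receives almost no feed-down,
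offers the cleanest test among the charmonia. Its three leading color-octet
(CO) LDMEs are
\begin{align}
O_1&=\av{{\cal O}^{\psi(2S)}({}^1S_0^{[8]})},\quad
O_2=\av{{\cal O}^{\psi(2S)}({}^3S_1^{[8]})},\nonumber\\
O_3&=\av{{\cal O}^{\psi(2S)}({}^3P_0^{[8]})}.
\end{align}
We quote $O_{1,2}$ in GeV$^3$ and $O_3$ in GeV$^5$. With $m$ the charm-quark
mass, we abbreviate
\begin{equation}
P=O_3/m^2,\qquad R=O_1/P .
\end{equation}
At large transverse momentum $p_T$, the coefficients of $O_2$ and $O_3$ have
opposite signs in the $\overline{\rm MS}$ scheme. The data therefore leave a
nearly flat direction, along which $R$ varies.

Existing determinations disagree along this direction. The next-to-leading-order
(NLO) fits of Refs.~\cite{MWC,Shao} fixed only two combinations. Butenschoen
and Kniehl \cite{BK} analyzed 1001 data points and, for $p_T>7$~GeV, also fixed
the third one, to 40\%. They found $O_3=0.00865\pm0.00055$ with experimental
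errors only, and reported a scale dependence strong enough to turn cross
sections negative. With fragmentation corrections beyond NLO,
Ref.~\cite{Bodwin} obtained $O_3=-0.0026\pm0.0027$, in line with the
${}^1S_0^{[8]}$ dominance advocated in Ref.~\cite{Faccioli}. By contrast,
potential NRQCD \cite{pNRQCD} and the $J/\psi$ and $\eta_c$ fit of
Ref.~\cite{BBW} favor $R\approx0$. For such LDMEs, threshold resummation was
found to give a polarization $-0.25\lesssim\lambda_\theta\lesssim0.15$ at
$p_T=100$~GeV \cite{CKL}. The most recent resummed analysis \cite{CGM} again
constrains only two combinations, and explains the weak polarization by spin
flips that the cancellation amplifies. Finally, Ref.~\cite{Bertone} describes
the large-$p_T$ $\psi(2S)$ data at relative order $v^2$, where the CO channels
are absent.

Here we derive an inequality between $\lambda_\theta$ and $R$ in which the
cancellation does not appear. The transverse cross section cannot be smaller
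than its part with a hard gluon. That part is calculable without
cancellations, and so is the longitudinal cross section, at the same order in
$\alpha_s$. We apply the inequality to CMS data \cite{CMS} published after
Ref.~\cite{BK}. We do not perform a new global fit, and our interval for $O_3$
is wider than the experimental error of Ref.~\cite{BK}. The gain is a
constraint free of the instability that this error leaves out.

The closest precedent is the work of Braaten and Yuan \cite{BY94}. They cut off
the gluon energy in $g\to\chi_{cJ}$ fragmentation and bounded the CO LDME from
below by requiring positive total probabilities. We require the part below the
cutoff to be positive by itself, keep the full cutoff dependence, and resolve
the polarization. The longitudinal fragmentation functions are due to Beneke
and Rothstein \cite{BR}; see also Ref.~\cite{MQZ}. LDMEs weighted with the
recoil from soft radiation were introduced in Ref.~\cite{BRW} and applied to
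negative cross sections in Refs.~\cite{Chung,CMM}.

Section~\ref{sec:method} derives the bound. Section~\ref{sec:input} collects
the numerical input, Sec.~\ref{sec:results} gives the consequences for the
LDMEs, and Sec.~\ref{sec:summary} summarizes.

\section{Method}
\label{sec:method}

At leading power in $m^2/p_T^2$, the CO cross section from gluon fragmentation
is \cite{NQS,Bodwin}
\begin{equation}
\frac{d\sigma_{T,L}}{dp_T}=G(p_T)\av{D_{T,L}},\quad
\av{F}\equiv\int_0^1dz\,w(z)F(z),
\end{equation}
with $w(z)=G(p_T/z)/[zG(p_T)]$. The gluon spectrum $G\ge0$ contains the parton
densities, the hard scattering, and the evolution down to a scale of order
$2m$. It is common to all channels and polarizations. For $G\propto p_T^{-N}$,
we have $w=z^{N-1}$. The label $T$ denotes the sum over helicities $\pm1$, so
that, in the helicity frame,
\begin{equation}
\lambda_\theta=\frac{\av{D_T}-2\av{D_L}}{\av{D_T}+2\av{D_L}}.
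\label{eq:lam}
\end{equation}
Through ${\cal O}(\alpha_s^2)$, the fragmentation functions have the form
\cite{BR,MQZ,BC,BKL}
\begin{align}
\frac{D_T}{C}&=O_2\left[\frac{4\pi}{5\alpha_s}\delta(1-z)+K\right]
+\frac23O_1S+PT,\nonumber\\
\frac{D_L}{C}&=\frac{12}{5}\,\frac{1-z}{z}\,O_2+\frac13O_1S+PL,
\label{eq:ff}
\end{align}
with $C=5\alpha_s^2/(96m^3)$. Here $K(z)$ is the NLO correction to the
transverse ${}^3S_1^{[8]}$ channel, which we shall not need. The distribution
$T(z)$ contains a $\delta(1-z)$ term that depends on the NRQCD scale
$\mu_\Lambda$. We need $S$, $T$, and $L$ differentially in the energy of the
emitted gluon, so we derive them in that form.

\subsection{Emission of one gluon}

Consider $g^*(Q,e)\to c(p_1)\bar c(p_2)+g(k,\epsilon)$ in the pair rest frame,
in units of $m$. To first order in the relative momentum $\vv q$, we have
$p_{1,2}=(1,\pm\vv q)$ and $k=E(1,\vv n)$. The ${}^1S_0^{[8]}$ and
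${}^3P_J^{[8]}$ states couple to the two gluons only through $d^{abc}$. Up to a
common factor, their amplitude is therefore the Abelian one,
\begin{equation}
{\cal M}=\bar u\left[
\frac{(2p_1\!\cdot\epsilon+\slashed\epsilon\slashed k)\slashed e}{2p_1\cdot k}
-\frac{\slashed e(2p_2\!\cdot\epsilon+\slashed k\slashed\epsilon)}{2p_2\cdot k}
\right]v .
\end{equation}
Both currents are conserved, so we may set $e^0=\epsilon^0=0$. We use real
polarization vectors. Expanding in $\vv q$ gives
\begin{equation}
2E{\cal M}=\bar u\Big(-4\,\vv q\cdot\eps\,\slashed e
+\{\slashed\epsilon\slashed k,\slashed e\}
+\vv q\cdot\vv n\,[\slashed\epsilon\slashed k,\slashed e]\Big)v .
\end{equation}
To the order needed, and with the Pauli spinors suppressed, the three
bilinears are
\begin{align}
\bar u\slashed ev&=-2\,\sig\cdot\vv e,\nonumber\\
\bar u\{\slashed\epsilon\slashed k,\slashed e\}v&=
4E[\,i\,\vv e\cdot(\eps\times\vv n)-(\eps\times\vv e)\cdot(\sig\times\vv q)],
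\nonumber\\
\bar u[\slashed\epsilon\slashed k,\slashed e]v&=
4E[(\vv n\cdot\vv e)\,\sig\cdot\eps-(\eps\cdot\vv e)\,\sig\cdot\vv n].
\end{align}
Hence ${\cal M}/2=iB+q^i\sigma^jA^{ij}$, with
\begin{align}
B&=\vv e\cdot(\eps\times\vv n),\nonumber\\
A^{ij}&=\epsilon^ie^j/\beta-e_\perp^i\epsilon^j-(\eps\cdot\vv e)\,n^in^j,
\label{eq:amp}
\end{align}
where $\beta=E/(2+E)$ and $\vv e_\perp=\vv e-(\vv e\cdot\vv n)\vv n$. By
heavy-quark spin symmetry \cite{BR}, the rate for a $\psi(2S)$ meson polarized
along a unit vector $\vv l$ is proportional to
\begin{equation}
\tfrac13O_1B^2+P\sum_i(A^{ij}l^j)^2 .
\label{eq:rate}
\end{equation}

Let $\ell=(1,\vv l)$ be the lightlike vector that defines
$z=\ell\cdot(p_1+p_2)/\ell\cdot Q$. The direction $\vv l$ is also the axis of
the helicity frame. In an orthonormal basis $(\vv u_1,\vv u_2,\vv n)$, write
$\vv l=(s,0,c)$. The two polarization vectors of the fragmenting gluon are
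orthogonal to $Q$ and $\ell$. After a shift by a multiple of $Q$ that removes
$e^0$, they are
\begin{equation}
\vv e_1=\left(a,\,0,\,\frac{(1-\beta^2)s}{1-\beta c}\right),\qquad
\vv e_2=\vv u_2,
\end{equation}
with $a=(\beta-c)/(1-\beta c)$. They satisfy $\vv l\cdot\vv e_1=\beta s$ and
$\vv e_1^2=1-\beta^2(1-a^2)$. For the four choices of $(\eps,\vv e)$, the
tensor $A$ is
\begin{align}
(\vv u_1,\vv e_1):\quad&\vv u_1\otimes(\vv e_1/\beta-a\vv u_1)
-a\,\vv n\otimes\vv n,\nonumber\\
(\vv u_2,\vv e_1):\quad&\vv u_2\otimes\vv e_1/\beta-a\,\vv u_1\otimes\vv u_2,
\nonumber\\
(\vv u_1,\vv e_2):\quad&\vv u_1\otimes\vv u_2/\beta-\vv u_2\otimes\vv u_1,
\nonumber\\
(\vv u_2,\vv e_2):\quad&(1/\beta-1)\,\vv u_2\otimes\vv u_2-\vv n\otimes\vv n,
\end{align}
and $B=0,a,-1,0$, respectively. Summing the squares, we find
\begin{align}
\sum B^2&=1+a^2,\nonumber\\
\sum(A^{ij}l^j)^2&=1+a^2+2s^2(1-a),\nonumber\\
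\sum(A^{ij})^2&=3(1+a^2)\nonumber\\
&\quad+2(1/\beta-1)(2/\beta+1-a^2).
\label{eq:sums}
\end{align}

We now restore $m$ and introduce
\begin{equation}
x=\frac{E}{m+E},\qquad y=\frac{1-z}{x},
\end{equation}
both of which run from 0 to 1. From $z=(1-\beta)/(1-\beta c)$ and
$\beta=x/(2-x)$, it follows that $a=2y-1$ and $s^2=4(1-x)y(1-y)/z^2$. The three
sums in Eq.~(\ref{eq:sums}) become $2f$, $2g_L$, and $2g$, where
\begin{align}
f&=1-2y(1-y),\nonumber\\
g_L&=f+\frac{8(1-x)y(1-y)^2}{z^2},\nonumber\\
g&=3f+\frac{4(1-x)}{x^2}\left[2-x+2xy(1-y)\right].
\label{eq:fg}
\end{align}
The functions $f$, $g_L$, and $g-g_L$ are sums of squares and thus nonnegative.

The gluon propagator and the phase space supply the measure $dz\,dQ^2/Q^4$
\cite{BY93}. This is proportional to $dz\,dx$, because $Q^2=4m^2/(1-x)$. For
$z<1$, therefore,
\begin{equation}
\{S,L,T\}=\int_{1-z}^1dx\,\{f,\ g_L,\ g-g_L\}.
\label{eq:SLT}
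\end{equation}
With $\zeta=1-z$, the integrals are
\begin{align}
S&=3z-2z^2+2\zeta\ln\zeta,\nonumber\\
L&=S-\frac{4\zeta}{z^2}\left[2(3-2z)\ln\zeta+z(6-z)\right],\nonumber\\
T+L&=\frac8\zeta+2(13-7z)\ln\zeta-(1-2z)(8-5z).
\label{eq:known}
\end{align}
The first and last lines reproduce the known unpolarized functions
\cite{BY93,BC,BKL}. This checks Eq.~(\ref{eq:fg}) and identifies the common
normalization with $C$.

\subsection{The bound}

Choose an energy $E_0$ and let $x_0=E_0/(m+E_0)$. Define the hard parts $S_h$
and $T_h$ by restricting the integrals for $S$ and $T$ in Eq.~(\ref{eq:SLT}) to
$x>x_0$. We absorb the softer emissions into
\begin{equation}
\bar O_2=O_2+\frac{5\alpha_s}{4\pi}
\left[\frac23O_1\av{S-S_h}+P\av{T-T_h}\right],
\label{eq:obar}
\end{equation}
which is independent of $\mu_\Lambda$ to this order. Replacing $O_2$ by
$\bar O_2$ in the ${\cal O}(\alpha_s^2)$ terms of Eq.~(\ref{eq:ff}) changes
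$D_{T,L}$ only at ${\cal O}(\alpha_s^3)$. We thus have
\begin{equation}
\av{D_T}=C(t_V+t_0),\qquad \av{D_L}=C(\xi t_V+l_0),
\label{eq:split}
\end{equation}
where $t_V=4\pi\bar O_2[1+{\cal O}(\alpha_s)]/(5\alpha_s)$ and
\begin{align}
t_0&=\tfrac23O_1\av{S_h}+P\av{T_h},\nonumber\\
l_0&=\tfrac13O_1\av{S}+P\av{L}.
\end{align}
The number $\xi$ is the longitudinal-to-transverse ratio of the ${}^3S_1^{[8]}$
part. Equation~(\ref{eq:ff}) gives $\xi=3\alpha_s/[\pi N(N-1)]\approx0.01$.
Light-quark fragmentation adds a term of the same order, and spin flips add one
of order $v^4\approx0.1$ \cite{BR}. We leave $\xi$ free.

The quantity $\bar O_2$ is the ${}^3S_1^{[8]}$ LDME in a scheme with an energy
cutoff. It is the rate at which the pair turns into a transverse $\psi(2S)$
meson and radiation softer than $E_0$, with each final state weighted by its
recoil factor $w\ge0$. Such a rate is a sum of squared amplitudes with no
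subtraction. Our hypothesis is that this interpretation holds:
\begin{quote}
(H) NRQCD factorization holds with emissions above $E_0$ treated
perturbatively, and $\bar O_2$, $O_1$, and $O_3$ are nonnegative.
\end{quote}
The value of $\bar O_2$ is left arbitrary. In particular, we do not rely on
Eq.~(\ref{eq:obar}) to compute it, so threshold logarithms and nonperturbative
recoil in this term are immaterial. Since $\av{T-T_h}$ is large and negative
for $\mu_\Lambda=m$, (H) is much stronger than the positivity of the
$\overline{\rm MS}$ LDMEs imposed in Refs.~\cite{Shao,CGM}.

Under (H), all four terms in Eq.~(\ref{eq:split}) are nonnegative. The ratio
$\av{D_L}/\av{D_T}$ is then a weighted average of $\xi$ and $l_0/t_0$, with
weights $t_V$ and $t_0$. As $\lambda_\theta$ decreases with this ratio, we
obtain
\begin{equation}
\lambda_\theta\ge\min\left\{\lambda_0(R),\ \lambda_V\right\},\qquad
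\lambda_V=\frac{1-2\xi}{1+2\xi},
\label{eq:bound}
\end{equation}
where
\begin{equation}
\lambda_0(R)=\frac{\av{T_h-2L}-\frac23R\av{S-S_h}}
{\av{T_h+2L}+\frac23R\av{S+S_h}}.
\label{eq:lam0}
\end{equation}
This is our main result. The function $\lambda_0$ contains neither $O_2$,
$\alpha_s$, $\mu_\Lambda$, nor the normalization of $G$. The bound cannot be
improved under (H): as $\bar O_2$ grows from zero at fixed $O_1$ and $O_3$,
$\lambda_\theta$ takes every value between $\lambda_0$ and $\lambda_V$.

Conversely, suppose that $\lambda_\theta\le\bar\lambda$ is measured, with
$0<\bar\lambda<\lambda_V$. Then $\lambda_0\le\bar\lambda$, that is,
$(1-\bar\lambda)t_0\le2(1+\bar\lambda)l_0$. Solving for $R$ gives
\begin{equation}
R\ge R_{\min}=\frac32\,
\frac{(1-\bar\lambda)\av{T_h}-2(1+\bar\lambda)\av{L}}
{(1+\bar\lambda)\av{S}-(1-\bar\lambda)\av{S_h}}.
\label{eq:rmin}
\end{equation}

For $w=z^{N-1}$, the moments are elementary. With $z=1-xy$, we have
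$\av{T_h}=\int_{x_0}^1dx\,h_N$ and $\av{S_h}=\int_{x_0}^1dx\,s_N$, where
\begin{equation}
\{h_N,s_N\}=x\int_0^1dy\,(1-xy)^{N-1}\{g-g_L,\ f\}.
\end{equation}
We shall use
\begin{align}
h_5={}&\frac8x-\frac{80}3+\frac{122}3x-\frac{182}5x^2+\frac{304}{15}x^3
\nonumber\\&-\frac{136}{21}x^4+\frac{32}{35}x^5,\nonumber\\
h_6={}&\frac8x-\frac{92}3+\frac{170}3x-\frac{968}{15}x^2+\frac{722}{15}x^3
\nonumber\\&-\frac{481}{21}x^4+\frac{667}{105}x^5-\frac{11}{14}x^6,\nonumber\\
s_6={}&\frac23x-\frac53x^2+\frac73x^3-\frac{11}6x^4+\frac{16}{21}x^5
-\frac{11}{84}x^6,
\label{eq:poly}
\end{align}
together with $\av S=151/1470$ and $\av L=121/735$ for $N=6$.

\section{Input}
\label{sec:input}

We take $m=1.5$~GeV and $N=6$. Our default cutoff is $E_0=m/2=0.75$~GeV, which
equals the lowest value of $\mu_\Lambda$ used in Ref.~\cite{BK}. We also show
results for $E_0$ from 0.3 to 1.5~GeV.

From Ref.~\cite{BK}, we take the two fits with $p_T>7$~GeV. Fit C, which
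includes polarization data, has $O_1=0.00835\pm0.00096$ and
$O_3=0.00865\pm0.00055$. These errors are almost fully anticorrelated, so
$R=2.17\pm0.4$. Fit D, to yields only, has the central value $R=4.38$. The two
well-determined combinations of fit C are
\begin{align}
0.497O_1+0.125O_2+0.859O_3&=0.01192(13),\nonumber\\
0.029O_1+0.987O_2-0.160O_3&=0.001577(6).
\label{eq:v23}
\end{align}
Eliminating $O_2$ gives the flat direction
\begin{equation}
O_1+4.01P=0.0238\pm0.0003 .
\label{eq:flat}
\end{equation}

\begin{table}
\begin{tabular}{cc|cc}
$p_T$ [GeV]&$\lambda_\theta$&$p_T$ [GeV]&$\lambda_\theta$\\\hline
20--25&$0.112\pm0.033$&40--50&$0.167\pm0.059$\\
25--30&$0.191\pm0.033$&50--60&$0.149\pm0.092$\\
30--35&$0.193\pm0.042$&60--70&$0.232\pm0.157$\\
35--40&$0.167\pm0.060$&70--100&$0.351\pm0.176$
\end{tabular}
\caption{\label{tab:data}Prompt $\psi(2S)$ polarization in the helicity frame
at $\sqrt s=13$~TeV, with total errors \cite{CMS}.}
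\end{table}

The CMS data are listed in Table~\ref{tab:data}. To estimate the leading-power
polarization $\lambda_\infty$, we take it to be constant over this range, treat
the errors as independent, and evaluate $u=(20~{\rm GeV}/p_T)^2$ at the bin
centers. Weighted least squares for $\lambda_\theta=\lambda_\infty-\kappa u$
gives
\begin{equation}
\lambda_\infty=0.225\pm0.044,\qquad \chi^2/{\rm d.o.f.}=2.7/6 .
\end{equation}
The one-sided 95\% limit is $\bar\lambda=0.3$, which is our default.

As a more cautious choice, we also use $\bar\lambda=0.4$, which covers two
other treatments. First, dilution by an unpolarized power correction has the
form $\lambda_\theta=\lambda_\infty/(1+\kappa u)$. This gives the best value
$\lambda_\infty\approx0.23$, and $\lambda_\infty=0.4$ raises $\chi^2$ by about
3. Second, the three highest bins alone average to $0.20\pm0.07$. Their 95\%
limit, 0.32, becomes 0.4 if 18\% of the yield there is an unpolarized
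admixture.

\section{Results}
\label{sec:results}

\begin{table*}
\begin{tabular}{l||c|c|c|c|c}
$E_0$ [GeV]&1.5&1.0&0.75&0.5&0.3\\\hline\hline
$x_0$&1/2&2/5&1/3&1/4&1/6\\
$\av{T_h}$&0.414&0.729&1.083&1.834&3.303\\
$\av{S_h}$&0.0620&0.0733&0.0804&0.0886&0.0956\\\hline
$\lambda_0$ for $R=0$&0.11&0.38&0.53&0.70&0.82\\
$\lambda_0$ for fit C&0.03&0.27&0.43&0.61&0.76\\
$\lambda_0$ for fit D&$-0.03$&0.20&0.35&0.54&0.70\\\hline
$R_{\min}$ for $\bar\lambda=0.3$&none&1.5&6.4&18&42\\
Upper limit on $O_3$&none&0.0097&0.0051&0.0024&0.0012\\\hline
$R_{\min}$ for $\bar\lambda=0.4$&none&none&3.0&10.6&26\\
Upper limit on $O_3$&none&none&0.0077&0.0037&0.0018\\\hline
Share of Eq.~(\ref{eq:slope}) from $E>E_0$&8\%&14\%&20\%&31\%&47\%
\end{tabular}
\caption{\label{tab:res}Hard moments, lower bounds on $\lambda_\theta$, and
LDME limits for $N=6$, from Eqs.~(\ref{eq:lam0}), (\ref{eq:rmin}),
(\ref{eq:poly}), and (\ref{eq:flat}).}
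\end{table*}

Table~\ref{tab:res} collects the numerical results, from which we draw four
conclusions.

First, the bound hardly depends on the gluon spectrum. For $R=0$ and
$E_0=m/2$, we find $\lambda_0=0.539$, $0.537$, and $0.534$ for $N=4$, 5, and 6.
A power law is not needed either. For $x_0=1/3$ and $z\ge2/3$,
\begin{align}
T_h={}&20-12\ln3+(16-12\ln3)\zeta-8\zeta^2\nonumber\\
&-\frac{8\zeta}{z^2}\left[\ln3-\frac23-2(2-\ln3)\zeta+2\zeta^2\right],
\end{align}
which lies between 6.54 and 6.82. For all $z$, we have $T_h\ge0$ and $L<1.15$,
the maximum of $L$ being 1.146 near $z=0.96$. If $G$ falls at least as fast as
$p_T^{-5}$, then $w/z^4$ is nondecreasing, so at most a fraction $(2/3)^5$ of
the weight lies below $z=2/3$. Therefore
\begin{equation}
\frac{\av{T_h}}{\av L}\ge\frac{6.54\,[1-(2/3)^5]}{1.15}>4.9 .
\end{equation}
Thus $\lambda_0(0)>0.42$ for every such spectrum, whatever the parton
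densities, collision energy, rapidity, or perturbative order of $G$.

Second, the data restrict the flat direction. With our default input,
$R\ge6.4$, and Eq.~(\ref{eq:flat}) gives
\begin{equation}
0\le O_3\le0.0051,\qquad 0.0146\le O_1\le0.0238 .
\label{eq:final}
\end{equation}
Positivity of the $\overline{\rm MS}$ LDMEs alone allows $O_3$ up to 0.0133.
Using Eq.~(\ref{eq:v23}), the third combination of Ref.~\cite{BK},
$V_1=0.867O_1-0.104O_2-0.487O_3$, lies between 0.010 and 0.021, whereas fit C
has $V_1=0.00275\pm0.00110$. For $\bar\lambda=0.4$, the value of $R$ in fit C
is still below $R_{\min}$, by twice its error. For $E_0=1$~GeV, fit C is
allowed. The two fits of Ref.~\cite{BK} without a $p_T$ cut have $O_3<0$ and
violate (H) outright.

Third, LDME sets with $R\approx0$ cannot give a small $\lambda_\theta$ at large
$p_T$. For $0\le R\le2.2$ and $E_0\le1$~GeV, we have $\lambda_0\ge0.27$. This
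excludes, under (H), the whole range predicted in Ref.~\cite{CKL}. Spin flips
in the ${}^3S_1^{[8]}$ channel do not help, because Eq.~(\ref{eq:rmin}) holds
for all $\xi<0.21$ even if $\bar\lambda=0.4$. The amplification found in
Ref.~\cite{CGM} arises from applying a small spin-flip fraction to a term that
is largely canceled. For $R<R_{\min}$, it reproduces the data only if the
uncanceled remainder has $\xi>0.21$ or a negative transverse rate.

Fourth, the bound relies less on soft-gluon perturbation theory than a fit
does. At leading power, the $p_T$ spectrum distinguishes $P$ from $O_2$ through
the dependence of $\av T$ on $N$. Between $N=5$ and $N=6$, this moment changes
by
\begin{equation}
\int_0^1dx\,(h_5-h_6)=0.903 .
\label{eq:slope}
\end{equation}
The last row of Table~\ref{tab:res} shows that 80\% of the change comes from
gluons below 0.75~GeV, and more than half from gluons below 0.3~GeV. If
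perturbation theory is trusted down to 0.3~GeV, as it must be to use this
information, then $O_3\le0.0012$. If it is not trusted at 0.75~GeV, our limit
weakens, but the leading-power shape cannot be used to determine $O_3$ either.

Besides the choice of $E_0$, three limitations apply to these numbers.

(i) The function $\lambda_0$ has corrections of relative order $\alpha_s$ and
$v^2$, which we have not computed. As an indication, keeping the
$\overline{\rm MS}$ value of $O_2$ in $D_L$ while setting $t_V=0$ lowers the
fit C entry from 0.43 to 0.34. This shift grows with $O_2/P$. Also, a
rotationally invariant spin flip in the $P$-wave channel, with probability $p$
for helicity $\pm1\to0$, multiplies $\lambda_0/(3+\lambda_0)$ at $R=0$ by
$1-3p$. For $p=0.08$, this turns 0.53 into 0.39. Combined with the cautious
choice of $\bar\lambda$, corrections of this size would remove the conflict
with fit C.

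(ii) The limits on $O_1$ and $O_3$, unlike that on $R$, inherit the theoretical
uncertainty in the normalization of Eq.~(\ref{eq:flat}).

(iii) The comparison with data assumes that CO gluon fragmentation dominates at
large $p_T$. Reference~\cite{Bodwin} estimates the color-singlet share there at
about 1\%. If it is instead as large as in Ref.~\cite{Bertone}, then
Eq.~(\ref{eq:bound}) still holds for the CO part, but neither
Eq.~(\ref{eq:flat}) nor our limit on $R$ applies.

\section{Summary}
\label{sec:summary}

Under hypothesis (H), the $\psi(2S)$ polarization at leading power in $p_T$
obeys the optimal bound of Eqs.~(\ref{eq:bound}) and (\ref{eq:lam0}), derived
here at lowest order in the hard emission. The bound depends on the LDMEs only
through $R=m^2O_1/O_3$, the quantity on which existing fits disagree. It is
unaffected by the ${}^3S_1^{[8]}$--${}^3P_J^{[8]}$ cancellation that makes those
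fits unstable.

For $E_0=0.75$~GeV, the CMS data imply $R\ge6.4$, or $R\ge3.0$ with a more
cautious treatment of power corrections. Both limits lie above the value
$2.17\pm0.4$ of the global fit \cite{BK} and above the region $R\approx0$
favored in Refs.~\cite{pNRQCD,BBW}. These exclusions are conditional: the limit
is marginal at $E_0=1$~GeV and absent at $E_0=1.5$~GeV. An
${\cal O}(\alpha_s^3)$ calculation of the polarized $P$-wave fragmentation
function with an energy cut would test the lowest-order approximation.

\end{document}
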